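\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ddiv}{div}

\title{Ma\~n\'e's conjecture with state constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Ma\~n\'e's conjecture in the $C^2$ topology for Tonelli Lagrangians whose state is constrained to a compact domain with smooth boundary, in any dimension. For an open and dense set of potentials there is exactly one globally minimizing curve, up to time shifts. It is a closed orbit or a rest point, and the action grows quadratically away from it. For planar domains the same is true in the $C^\infty$ topology. Constrained minimizers can merge and branch on the boundary, so they do not form a flow and hyperbolic theory does not apply. We obtain stability by pressing the orbit against the boundary with a small potential. An application to first-order Mean Field Games with state constraints gives closed turnpikes without any reversibility assumption.

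\textit{2020 Mathematics Subject Classification: 37J51; 37C20; 35F21; 49K40; 49N80.}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mean Field Games (MFG), which originate in the work of Lasry and Lions \cite{LL} and of Huang, Malham\'e and Caines \cite{HMC}, model a continuum of interacting players. When the players control their velocity and the horizon is long, they are governed by the ergodic system
\begin{equation}\label{eq:MFG}
\begin{cases}
H(x,Du)=c+V(x)+F(x,m),\\
\ddiv\big(m\,D_pH(x,Du)\big)=0,\qquad \int dm=1.
\end{cases}
\end{equation}
Here $H$ is the Legendre transform of a Lagrangian $L$, $V$ is a potential and $F$ is the coupling. As Cardaliaguet \cite{Car} showed on the torus, $m$ is the projection of a Mather measure of $L+V+F(\cdot,m)$. To know where the population settles, one therefore has to know what Mather measures look like.

We study this question when the state must remain in a compact domain $M$. Constrained Hamilton--Jacobi equations go back to Soner \cite{Son}, and their long time behavior was determined by Mitake \cite{Mit}. Constrained games with finite horizon were treated in \cite{CC,CCC1,CCC2}. Cannarsa, Cheng, Mendico and Wang \cite{CCMW} pointed out that a theory of constrained Mather measures was missing. They constructed such measures, and solved \eqref{eq:MFG}, for reversible Lagrangians. In that case Mather measures sit on rest points. If $L$ contains a drift or a magnetic term, the optimal regime may instead be in perpetual motion, partly in the interior and partly along the boundary.

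Without constraints, the expected answer is given by a conjecture of Ma\~n\'e \cite{Mane}: for a generic potential, the Mather measure is carried by a single periodic orbit or equilibrium. Contreras and Iturriaga \cite{CI} showed that such an orbit can be made hyperbolic, and hence stable. Figalli and Rifford \cite{FR} closed Aubry sets in the $C^1$ topology, and in the $C^2$ topology under a regularity assumption on subsolutions. Surfaces were studied in the $C^2$ topology in \cite{CFR,Con}. Very recently, Du, Su and Thieullen \cite{DST} proved the $C^2$ conjecture on all closed manifolds.

A state constraint removes three tools on which these works rely.
\begin{itemize}
\item There is no flow. Minimizers can merge and branch on the boundary \cite{ABB}. In Example \ref{ex:branch} a Mather set of a planar domain carries a full shift, and Mather's Lipschitz graph theorem \cite{Mat} fails.
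\item The minimal action is not semiconcave with a linear modulus. Its second differences are of order $|h|^{3/2}$ \cite{CCC2,CCMW}, and this is optimal \cite{ABC}. A $C^2$ potential cannot absorb errors of that size.
\item The second variation along a minimizing closed orbit has a sign only on a cone. The orbit may graze the boundary, on a Cantor set of times for instance, and a perturbation may change the pattern of contact from one turn to the next. There is no return map to linearize.
\end{itemize}

Our main result (Theorem \ref{thm:main}) is that the conjecture holds nevertheless. For every smooth Tonelli Lagrangian and every compact domain $M$ with smooth boundary, there is an open and dense set $\OO\subset C^2(M)$ with the following property. For $V\in\OO$, the only globally minimizing curve of $L+V$, up to time shifts, is a closed orbit or a rest point $\Gamma$. It carries the unique Mather measure, the constrained weak KAM solution is unique up to constants, and every curve $\sigma$ in $M$ satisfies
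\[
\int_0^T\big(L(\sigma,\dot\sigma)+V(\sigma)+c\big)\,dt\ \ge\ \eps\int_0^T\dist(\sigma,\Gamma)^2\,dt-C .
\]
This inequality takes the place of hyperbolicity. For planar domains we prove density in the $C^\infty$ topology, which is the original form of the conjecture (Theorem \ref{thm:plane}). For monotone games whose limit potential $V+F(\cdot,m)$ lies in $\OO$, we deduce the turnpike estimate
\[
\int_0^T\!\!\int_M\dist(x,\Gamma)^2\,dm^T_t(x)\,dt\le C
\]
for all equilibria with horizon $T$ (Theorem \ref{thm:mfg}).

The proof has two parts. The first produces a closed minimizer. It shares two ideas with \cite{DST}: the candidate orbit is a closed curve of least action at a slightly supercritical level, and smallness is gained by averaging subsolutions. The argument of \cite{DST} uses linear semiconcavity and a deformation of the whole orbit. We keep the orbit fixed and act only in many disjoint thin boxes in the interior, so that its contacts with the boundary play no role. Minimizers that never enter the interior are handled by an exact penalization.

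The second part, stability, is specific to constraints. We add a small force that presses the orbit against the boundary near finitely many contact points. Every nearby minimizer must then touch the boundary near these points on every turn. Hence the difference of two minimizers falls asymptotically into the cone where the second variation is coercive, and a Liouville argument shows that it vanishes. This part works in the $C^\infty$ topology in every dimension. The cone is the critical cone of Mignot \cite{Mig} and Haraux \cite{Har}, and pressing plays the role of strict complementarity in the stability theory of Robinson \cite{Rob}.

Our data are smooth, whereas \cite{CCMW} needs only $C^2$ data. We make no claim about density in topologies finer than $C^2$ when $d\ge3$. When $\partial M=\emptyset$, Theorem \ref{thm:main} is not new, and we only give a different proof of a consequence of \cite{DST}.

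Section \ref{sec:pre} sets up constrained weak KAM theory. Sections \ref{sec:closing} and \ref{sec:stab} contain the two parts of the proof, and Section \ref{sec:generic} the generic results. Games are treated in Section \ref{sec:mfg}. A regularity lemma is proved in the appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
\begin{itemize}
\item $\widehat M$ is a smooth $d$-dimensional manifold without boundary. $M\subset\widehat M$ is a compact connected domain with smooth, possibly empty, boundary. The main example is the closure of a bounded domain of $\R^d$.
\item $L:T\widehat M\to\R$ is a smooth Tonelli Lagrangian: $D^2_{vv}L>0$ and $L$ is superlinear in $v$.
\item $\widehat M$ carries a Riemannian metric which is a product on a collar of $\partial M$. The smooth function $g$ is positive in the interior of $M$, and near $\partial M$ it is the collar coordinate. Thus $g$ is affine along geodesics near $\partial M$.
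\item Curves are locally absolutely continuous and take values in $M$. Constant curves count as closed and as periodic.
\item Potentials on $M$ are extended to $\widehat M$, when needed, by a linear operator that is continuous in every $C^k$.
\item $\PP(M)$ is the set of probability measures on $M$, with the weak topology.
\end{itemize}

\subsection{Weak KAM theory with state constraints}
The \emph{critical value} of $V\in C(M)$ is
\[
c(V)=-\inf\Big\{\frac1T\int_0^T\big(L(\sigma,\dot\sigma)+V(\sigma)\big)dt:\ T>0,\ \sigma(0)=\sigma(T)\Big\}.
\]
It is nonincreasing and $1$-Lipschitz in $V$ for the uniform norm. The \emph{action at level $a$} of a curve is the integral of $L+V+a$ along it. The \emph{slack} of $\sigma:[s,t]\to M$ with respect to $u:M\to\R$ is this action minus $u(\sigma(t))-u(\sigma(s))$. We call $u$ a \emph{subsolution at level $a$} if all slacks are nonnegative. It \emph{calibrates} a curve if all compact subarcs have zero slack. The level $c(V)$ is called critical.

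As in the unconstrained theory \cite{Fa}, comparison with unit speed paths shows that subsolutions are Lipschitz, with a constant controlled by $\|V\|_\infty+|a|$. They exist if and only if $a\ge c(V)$, an example being the infimum of the actions of curves issued from a fixed point. Tonelli's compactness and lower semicontinuity theorem applies to curves in $M$, since $M$ is closed.

\begin{definition}[Ma\~n\'e set]
$\NN(V)$ is the set of curves $\sigma:\R\to M$ that are calibrated by some critical subsolution.
\end{definition}

This set is nonempty. Indeed, fix a critical subsolution. There are closed curves whose slack per unit time tends to zero. Their periodic extensions contain longer and longer arcs with slack tending to zero, and Tonelli's theorem gives a calibrated limit.

The next lemma is a version of the regularity theorem of \cite{CCC1}. A short proof is given in Appendix \ref{app}.

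\begin{lemma}[Regularity of calibrated curves]\label{lem:reg}
Let $V\in C^1(M)$, and let $\sigma$ be calibrated on an open interval by a subsolution at level $a$. Then $\sigma$ is $C^{1,1}$, with bounds depending only on $L$, $M$ and a bound for $\|V\|_{C^1}+|a|$. Along $\sigma$,
\begin{equation}\label{eq:EL}
D_vL\cdot\dot\sigma-L-V=a,\qquad \frac{d}{dt}D_vL=D_xL+dV-\Lambda\,dg,
\end{equation}
where $\Lambda\ge0$ is bounded and vanishes when $\sigma\notin\partial M$.
\end{lemma}

We call the first identity in \eqref{eq:EL} the energy identity.

\begin{corollary}[Graph property and compactness]\label{cor:cpt}
\leavevmode
\begin{itemize}
\item[(i)] If two curves calibrated by the same subsolution meet at interior times, they have the same velocity there.
\item[(ii)] Let $V_k\to V$ in $C^1$ and $a_k\to c(V)$. Let $\sigma_k$ be calibrated by subsolutions for $V_k$ at level $a_k$, on intervals that exhaust $\R$. Then a subsequence converges in $C^1_{\rm loc}$ to a curve of $\NN(V)$.
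\end{itemize}
\end{corollary}

\begin{proof}
In (i), the concatenation of the two curves is calibrated, hence $C^1$. For (ii), apply Ascoli's theorem to the curves and to the normalized subsolutions.
\end{proof}

\begin{remark}\label{rem:loops}
A closed curve of zero critical action extends to a periodic curve of $\NN(V)$, which every critical subsolution calibrates. A double point of $\sigma\in\NN(V)$ produces such a closed curve. So does a zero of $\dot\sigma$, because by the energy identity the constant curve at that point has zero action. Hence there are two possibilities. Either all curves of $\NN(V)$ are injective with nonvanishing velocity, or $\NN(V)$ contains a periodic curve. In the second case it contains one that is constant, or simple with nonvanishing velocity.
\end{remark}

Time shifts act continuously on the compact set $\NN(V)\subset C^1_{\rm loc}$. Every nonempty compact invariant subset contains a minimal one, and the curves of a minimal set are recurrent.

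\begin{lemma}[Selection of a minimal set]\label{lem:sel}
Let $\XX\subset\NN(V)$ be a minimal set and $X=\{\sigma(0):\sigma\in\XX\}$.
\begin{itemize}
\item[(i)] Any two critical subsolutions differ by a constant on $X$. In particular, each of them calibrates every curve of $\XX$.
\item[(ii)] Let $W\ge0$ be smooth and vanish exactly on $X$. Then $c(V+W)=c(V)$. Every curve of $\NN(V+W)$ lies in $X$ and is calibrated by every critical subsolution for $V$.
\end{itemize}
\end{lemma}

\begin{proof}
If $u_0$ calibrates $\sigma\in\XX$ and $u$ is a critical subsolution, then $u_0-u$ is nondecreasing along $\sigma$. By recurrence it is constant along $\sigma$, hence on $X$. This proves (i).

We have $c(V+W)\le c(V)$. Equality holds because the curves of $\XX$ have bounded action for $V+W$ at level $c(V)$. Let $u_0$ be a critical subsolution for $V$, and thus for $V+W$. Let $\sigma\in\NN(V+W)$ be calibrated by $u$. Then
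\[
(u-u_0)(\sigma(t))-(u-u_0)(\sigma(s))\ge\int_s^tW(\sigma).
\]
So $W(\sigma)$ is integrable, and $\sigma$ approaches $X$ at $\pm\infty$. By (i), applied to $V+W$, the function $u-u_0$ is constant on $X$. It is therefore constant along $\sigma$, and $W(\sigma)\equiv0$.
\end{proof}

In the absence of a flow, invariant measures are defined on curves.

\begin{definition}[Mather measures]
A probability measure $\mu$ on $TM$ is \emph{stationary} if there is a shift invariant probability measure $\eta$ on curves $\R\to M$ such that $\int f\,d\mu=\iint_0^1f(\sigma,\dot\sigma)\,dt\,d\eta(\sigma)$ for all bounded continuous $f$. A \emph{Mather measure} of $V$ is a stationary measure that minimizes $\int(L+V)\,d\mu$.
\end{definition}

The integral $\int(L+V+c(V))\,d\mu$ is the mean slack per unit time with respect to any critical subsolution. Hence the minimum is $-c(V)$, and it is attained exactly when $\eta$ is carried by $\NN(V)$. By Corollary \ref{cor:cpt}, Mather measures form a nonempty compact convex set, which is upper semicontinuous in $V\in C^1(M)$. For reversible $L$ they are carried by the rest points that minimize $L(\cdot,0)+V$, as in \cite{CCMW}.

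\begin{example}[Branching]\label{ex:branch}
Let $M$ be a large disc in $\R^2$ from which the open unit discs centered at $(\pm\pi/2,0)$ are removed. Let $\omega$ be the sum of the angle forms about the two centers, and put $L=\frac12|v|^2+\frac12-\omega(v)$.

A simple closed curve around one hole has length at least $2\pi$, and one around both has length at least $4\pi$. Approximating by polygons and splitting them into simple ones, we find that every closed curve has length at least $\int\omega$. Since $L\ge|v|-\omega(v)$, closed curves have nonnegative action. The action is zero on the two circles and on the boundary of their convex hull, run counterclockwise at unit speed. Thus $c(0)=0$, and every concatenation of arcs of these three curves belongs to $\NN(0)$.

Every $2\pi$ units of time, such a curve chooses between a half circle and a segment. Independent random choices give a Mather measure with positive entropy. At time $t$ after a branching point, the two branches are at distance $O(t^2)$ and their velocities differ by about $t$. So the support is not a Lipschitz graph.
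\end{example}

\subsection{Reduced Lagrangians}\label{sub:red}
We recall the Maupertuis reduction. Let $\gamma$ be calibrated at level $a$, with $\dot\gamma\ne0$. Let $\Phi(s,z)$, $z\in\R^{d-1}$, be local coordinates with $\Phi(s,0)=\gamma(s)$, whose $z$-derivatives of all orders are $C^1$. Put
\[
\LL(s,z,w,e)=\min_{\tau>0}\ \tau\Big[L\Big(\Phi,\frac{\partial_s\Phi+\partial_z\Phi\,w}{\tau}\Big)+e\Big].
\]
The function being minimized has positive definite Hessian in $(w,\tau)$, because $\partial_s\Phi$ is transverse to the range of $\partial_z\Phi$. At $(z,w,e)=(0,0,V(\gamma(s))+a)$ the minimum is attained at $\tau=1$, by the energy identity. Near these points the implicit function theorem shows that $\LL$ is smooth in $(z,w,e)$, with derivatives continuous in $s$, and that
\[
\LL_{ww}>0,\qquad \LL_e=\tau .
\]
Let $z(s)$ be small in $C^1$. Then $\int\LL(s,z,z',V(\Phi(s,z))+a)\,ds$ is the least action at level $a$ among the parametrizations of the graph $s\mapsto\Phi(s,z(s))$. It is attained by the parametrization that satisfies the energy identity.

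\section{Closing of constrained minimizers}\label{sec:closing}

\subsection{Minimizers that visit the interior}

\begin{proposition}[Closing in the interior]\label{prop:int}
Let $V$ be smooth, and assume that no curve of $\NN(V)$ is contained in $\partial M$. Then there are smooth potentials $W$, arbitrarily small in $C^2$, such that $\NN(V+W)$ contains a periodic curve.
\end{proposition}

\begin{proof}
Absorb $V+c(V)$ into $L$, so that $V=0$ and $c(0)=0$. We may assume that $\NN(0)$ contains no periodic curve. Write $A(\sigma)=\int L(\sigma,\dot\sigma)$ and let $T(\sigma)$ be the duration of $\sigma$. We shall choose a large integer $K$ and then a small number $\kappa>0$. Constants do not depend on $K$ or $\kappa$. The symbol $o(1)$ refers to $\kappa\to0$ with $K$ fixed.

\smallskip
\noindent\textbf{I. The candidate orbit.}
Every closed curve has positive action. By Tonelli's theorem, $A$ has a positive lower bound on closed curves whose duration lies in a given compact subset of $(0,\infty)$. On the other hand, closing a long near return of a curve of $\NN(0)$ by a short path gives closed curves with $T\ge1$ and arbitrarily small action. Hence
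\[
\lambda=\sup\Big\{\frac{\kappa-A(\sigma)}{T(\sigma)}:\ \sigma\text{ closed},\ T(\sigma)\ge1\Big\}\in(0,\kappa].
\]
A maximizing sequence has bounded action and duration, so the supremum is attained at a closed curve $\gamma$. We extend $\gamma$ periodically. Since $A(\gamma)<\kappa$, its duration $N$ tends to infinity as $\kappa\to0$. Given $h\in(0,1]$, for small $\kappa$ we have
\begin{equation}\label{eq:systole}
A(\sigma)+\lambda T(\sigma)\ge\kappa\quad\text{for all closed $\sigma$ with $T(\sigma)\ge h$},
\end{equation}
with equality for $\gamma$. For $t_0\in\R$ define
\[
u_{t_0,h}(x)=\inf\{A(\sigma)+\lambda T(\sigma):\ \sigma\text{ goes from $\gamma(t_0)$ to $x$},\ T(\sigma)\ge h\}.
\]
This is a subsolution at level $\lambda$, and $u_{t_0,h}(\gamma(t_0))=\kappa$ by \eqref{eq:systole}. For $t_0+h\le t\le t_0+N$ we have
\[
u_{t_0,h}(\gamma(t))=\int_{t_0}^t\big(L(\gamma,\dot\gamma)+\lambda\big).
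\]
Here $\le$ holds by definition, and $\ge$ follows from the subsolution inequality on $[t,t_0+N]$. So \emph{$u_{t_0,h}$ calibrates $\gamma$ on $[t_0+h,t_0+N]$, and the slack of $\gamma$ on $[t_0,t_0+h]$ is $\kappa$.}

\smallskip
\noindent\textbf{II. Coordinates.}
By Step I and Corollary \ref{cor:cpt}, the limits of shifts of $\gamma$ as $\kappa\to0$ form a nonempty compact invariant subset of $\NN(0)$. Choose $\sigma_*$ in a minimal subset. From now on $\kappa\to0$ along a sequence, and $\gamma$ is shifted so that $\gamma\to\sigma_*$ in $C^1_{\rm loc}$. The curve $\sigma_*$ is injective with nonvanishing velocity, and we may assume that $\sigma_*(0)\notin\partial M$.

Take an interior chart around $\sigma_*(0)$ and a hyperplane $\Pi\simeq\R^{d-1}$ transverse to $\dot\sigma_*(0)$. Take $\delta_0\in(0,1)$ so small that $\sigma_*$ stays in the chart, transverse to $\Pi$, on $[-2\delta_0,2\delta_0]$. By recurrence there are times $t_1<t_2<\cdots$, with gaps larger than $4$, such that each $\sigma_*(t_j+\cdot)$ is $C^1$-close to $\sigma_*$ on this interval. For $1\le j\le K$ put
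\[
\Phi_j(s,z)=\gamma(t_j+s)+z,\qquad |s|\le\delta_0,\ z\in\Pi .
\]
The arcs $\gamma(t_j+\cdot)$ solve the smooth Euler--Lagrange equation. So the maps $\Phi_j$ and their reduced Lagrangians $\LL$ are smooth, with bounds independent of $j,K,\kappa$. We fix $j$ in Steps III and IV.

\smallskip
\noindent\textbf{III. Lower bounds for the slack.}
Let $G=\LL(\cdot,\cdot,\cdot,\lambda)$ and $p(s)=G_w(s,0,0)$. Since $z=0$ is an extremal, $p'=G_z(s,0,0)$. For $z$ small in $C^1$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\begin{gathered}
\int_{s_0}^{s_1}G(s,z,z')=\int_{s_0}^{s_1}G(s,0,0)+\big[p\cdot z\big]_{s_0}^{s_1}+\int_{s_0}^{s_1}R,\\
\alpha|z'|^2-C|z|^2\le R\le C(|z'|^2+|z|^2),
\end{gathered}
\end{equation}
with $\alpha>0$. For a subsolution $u$ at level $\lambda$, write
\[
\hat u(s,z)=u(\Phi_j(s,z))-u(\Phi_j(s,0))-p(s)\cdot z .
\]
Apply the subsolution inequality and \eqref{eq:taylor} to affine graphs. For small $z$ this gives
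\begin{equation}\label{eq:onesided}
\begin{aligned}
\hat u(s,z)&\le C|z|^2/h&&\text{if $u$ calibrates $\gamma(t_j+\cdot)$ on $[s-h,s]$},\\
\hat u(s,z)&\ge -C|z|^2/h&&\text{if $u$ calibrates $\gamma(t_j+\cdot)$ on $[s,s+h]$}.
\end{aligned}
\end{equation}

Let $\delta\le\delta_0/2$ and $u_i=u_{t_i,\delta/2}$ for $1\le i\le K$. For $z$ small in $C^1([-\delta,\delta])$, let $S_i(z)\ge0$ be the slack, with respect to $u_i$, of the optimally parametrized graph of $z$. By \eqref{eq:taylor},
\[
S_i(z)=S_i(0)+\int_{-\delta}^\delta R-\hat u_i(\delta,z(\delta))+\hat u_i(-\delta,z(-\delta)).
\]
Put
\[
z_*=\min|z|,\qquad \|z\|^2=z_*^2+\int_{-\delta}^\delta|z'|^2,
\]
and note that $\sup|z|^2\le2z_*^2+4\delta\int|z'|^2$.

If $i\ne j$, then $S_i(0)=0$ and \eqref{eq:onesided} applies with $h=\delta_0/2$. So $S_i(z)\ge\alpha\int|z'|^2-C_0\sup|z|^2$, with $C_0$ independent of $\delta$. Fix $\delta$ so that $4\delta C_0\le\alpha/2$. If $i=j$, then $S_j(0)=\kappa$ and \eqref{eq:onesided} applies with $h=\delta/2$. We obtain a constant $C_1$ such that
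\begin{equation}\label{eq:two}
S_i(z)\ge\frac\alpha2\|z\|^2-C_1z_*^2\quad(i\ne j),\qquad S_j(z)\ge\kappa-C_1\|z\|^2 .
\end{equation}

Set $B=8C_1^2/\alpha$ and take $K\ge1+4C_1/\alpha$. The average $u=\frac1K\sum_iu_i$ is a subsolution at level $\lambda$, with slack $S=\frac1K\sum_iS_i$. Since each $S_i$ is nonnegative, \eqref{eq:two} gives $\sum_{i\ne j}S_i\ge2C_1\|z\|^2-\frac B2z_*^2$. Therefore
\begin{equation}\label{eq:slack}
S(z)\ge\frac1K\Big(\kappa+C_1\|z\|^2-\frac B2z_*^2\Big).
\end{equation}

\smallskip
\noindent\textbf{IV. The potential.}
Fix $\psi\in C_c^\infty(-\delta,\delta)$ with $\psi\ge0$ and $\int\psi=1$. Fix $\chi\in C_c^\infty(\Pi)$ with $\chi(0)=1$ and $0\le\chi(y)\le(1-|y|^2)^+$. Define $f_0(s)\in\R$ and $f_1(s)\in\Pi^*$ by
\[
\LL(s,0,0,\lambda+f_0)=\LL(s,0,0,\lambda)-\frac\kappa K\psi(s),\qquad
\LL_e\,f_1=\frac d{ds}\LL_w-\LL_z .
\]
In the second equation the derivatives of $\LL$ are taken at $(s,0,0,\lambda+f_0(s))$. This equation says that $z=0$ is an extremal of $\LL(s,z,w,\lambda+f_0+f_1z)$, and its right-hand side vanishes when $f_0\equiv0$. So $f_0$ and $f_1$ are supported in the support of $\psi$, and
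\[
f_0=-(1+o(1))\frac\kappa K\psi,\qquad \|f_0\|_{C^3}+\|f_1\|_{C^2}\le\frac{C\kappa}K .
\]
With $r=\sqrt{\kappa/B}$, define
\[
W_j(\Phi_j(s,z))=\big(f_0(s)+f_1(s)z\big)\chi(z/r),\qquad W=\sum_{j=1}^KW_j .
\]
The support of $W_j$ lies in the box $\mathcal B_j=\Phi_j([-\delta,\delta]\times\{|z|\le r\})$. As $\kappa\to0$ these boxes shrink to disjoint arcs of the injective curve $\sigma_*$. Hence, for small $\kappa$,
\begin{equation}\label{eq:small}
\|W\|_{C^2}\le C/K,\qquad \|W\|_{C^1}=o(1).
\end{equation}

Let $D(z)=\int_{-\delta}^\delta[\LL(s,z,z',\lambda+W_j)-\LL(s,z,z',\lambda)]\,ds$, so that $D(0)=-\kappa/K$. We claim that, if $\|z\|_{C^1}=o(1)$, then for small $\kappa$
\begin{equation}\label{eq:gain}
S(z)+D(z)\ge0 .
\end{equation}
If $z_*>r$, then $D(z)=0$ and the claim is clear. Let $z_*\le r$, and let $D_0$ be defined like $D$, with $f_0+f_1z$ in place of $W_j$. The first variation of $D_0$ at $0$ vanishes, and its integrand has second derivatives $O(\kappa)$ in $(z,w)$. So $D_0(z)\ge-\kappa/K-C\kappa\|z\|^2$. Since $\LL_e=1+o(1)$,
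\[
D(z)-D_0(z)=\int_{-\delta}^\delta(1+o(1))\big(1-\chi(z/r)\big)(-f_0-f_1z)\,ds .
\]
We have $z_*^2/r^2\le1-\chi(z/r)\le C|z|^2/r^2$. Thus the term with $f_0$ is at least $\frac{\kappa}{2K}z_*^2/r^2=\frac B{2K}z_*^2$, and the term with $f_1$ is $O(\sup|z|^3)$. Altogether
\[
D(z)\ge-\frac1K\Big(\kappa-\frac B2z_*^2\Big)-o(1)\|z\|^2 .
\]
Adding \eqref{eq:slack} proves \eqref{eq:gain}.

\smallskip
\noindent\textbf{V. Conclusion.}
Let $\sigma$ be either $\gamma$ or a curve of $\NN(W)$. Each time at which $\sigma\in\mathcal B_j$ belongs to a time interval, which we call a \emph{passage}, during which $\sigma$ runs along a graph over $[-\delta,\delta]$ with $\|z\|_{C^1}=o(1)$. This holds uniformly in $\sigma$. Indeed, by \eqref{eq:small} and Corollary \ref{cor:cpt}(ii), any limit of such curves, shifted to these times, is a curve of $\NN(0)$ that meets $\sigma_*(t_j+[-\delta,\delta])$. By Lemma \ref{lem:sel}(i) and Corollary \ref{cor:cpt}(i) it has the velocity of $\sigma_*$ there. It then follows $\sigma_*$ along $t_j+[-\delta_0,\delta_0]$, by uniqueness for the Euler--Lagrange equation in the interior. Distinct passages do not overlap, and a passage through one box does not meet the others.

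Take $\sigma\in\NN(W)$. On each passage, \eqref{eq:gain} shows that the integral of $L+W+\lambda$ is at least the increment of $u$. Outside the passages $W=0$, and the same inequality holds because $u$ is a subsolution. So $\int(L+W+\lambda)$ is bounded below on arbitrarily long arcs of $\sigma$, whereas $\int(L+W+c(W))$ is bounded. Hence $c(W)\le\lambda$.

Next we show that, in one period, $\gamma$ has no passages other than the $K$ intervals $t_j+[-\delta,\delta]$. Any other passage is calibrated by all the $u_i$, so $S_i(z)=0$ for all $i$. It also has $z_*\le r$. Then \eqref{eq:two} gives
\[
\kappa\le C_1\|z\|^2\le\frac{2C_1^2}\alpha r^2=\frac\kappa4,
\]
which is absurd.

Finally, reparametrize these $K$ passages optimally for $L+W+\lambda$. The resulting closed curve has action $\kappa+K\cdot(-\kappa/K)=0$ at level $\lambda$. Thus $c(W)=\lambda$, and this curve belongs to $\NN(W)$. Since $K$ is arbitrarily large, \eqref{eq:small} completes the proof.
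\end{proof}

\subsection{Minimizers on the boundary}

\begin{theorem}[Closing]\label{thm:closing}
For every smooth $V$ there are smooth potentials $V'$, arbitrarily close to $V$ in $C^2$, such that $\NN(V')$ contains a periodic curve.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:int}, we may assume that some curve of $\NN(V)$ lies in $\partial M$. If $d=1$ it is constant, so let $d\ge2$. Choose a minimal set of such curves. Its trace $X$ lies in one component $\Sigma$ of $\partial M$. Let $W_0\ge0$ be smooth on $\widehat M$ and vanish exactly on $X$. For a small $\theta>0$ put $V_1=V+\theta(W_0+g)$.

By \eqref{eq:EL}, a calibrated curve for a potential $U$ satisfies
\[
\frac{d^2}{dt^2}g(\sigma)=b_U(\sigma,\dot\sigma)-\Lambda\,(D^2_{vv}L)^{-1}(dg,dg),
\qquad b_U=b_0+(D^2_{vv}L)^{-1}(dg,dU),
\]
where $b_0$ is a smooth function on $TM$. By Lemma \ref{lem:sel}(ii), the curves of $\NN(V_1)$ lie in $X\subset\partial M$ and belong to $\NN(V)$. So $b_V\ge0$ along them. Since $dW_0=0$ on $X$, it follows that $b_{V_1}>0$ along them.

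By Corollary \ref{cor:cpt}(ii), there is $\eps>0$ with the following property. If $V'$ is $C^1$-close to $V_1$, every $\sigma\in\NN(V')$ stays near $X$ and satisfies $b_{V'}\ge\eps$. The bounded function $y=g(\sigma)\ge0$ then has $\ddot y\ge\eps$ wherever $y>0$. This is impossible on any component of $\{y>0\}$, bounded or not. So $\sigma$ lies in $\Sigma$.

Let $c_\Sigma(V')$ be the critical value of the problem restricted to the closed manifold $\Sigma$. Clearly $c_\Sigma(V')\le c(V')$. Equality holds because $\Sigma$ contains a complete curve of bounded action at level $c(V')$. Now apply Proposition \ref{prop:int} on $\Sigma$ to the potential $V_1|_\Sigma$, and extend the perturbation to $M$ by a fixed cutoff in the collar. We get a smooth $V'$, as close to $V_1$ in $C^2$ as we wish, and a closed curve in $\Sigma$ of zero action at level $c_\Sigma(V')=c(V')$.
\end{proof}

\section{Stability of closed minimizers}\label{sec:stab}

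Let $\OO$ be the interior, in $C^2(M)$, of the set of potentials $V$ for which $\NN(V)$ consists of the shifts of a single periodic curve.

In this section $V$ is smooth and $\NN(V)$ contains a periodic curve $\gamma$. We show that $V$ is a $C^\infty$ limit of elements of $\OO$. By Remark \ref{rem:loops}, we may assume that $\gamma$ is constant, or simple with nonvanishing velocity. Let $\Gamma$ be its image and $\Lambda$ its multiplier in \eqref{eq:EL}, and put
\[
Z=\{s\in\R:\gamma(s)\in\partial M\}.
\]
Nothing is assumed about the closed set $Z$.

\subsection{The second variation}
Suppose first that $\gamma$ is not constant, and let $P$ be twice its period. Along $\Gamma$ choose a $C^1$ field of hyperplanes transverse to $\dot\gamma$. It has a $P$-periodic $C^1$ frame $E(s):\R^{d-1}\to T_{\gamma(s)}\widehat M$. The map
\[
\Phi(s,z)=\exp_{\gamma(s)}(E(s)z)
\]
covers a thin tube around $\Gamma$. Let $\LL$ be as in Section \ref{sub:red}. If $\gamma$ is constant, let $P=1$ and $z\in\R^d$, and take a constant basis $E$. In this case $s$ is the time and $\LL(s,z,w,e)=L(\Phi,\partial_z\Phi\,w)+e$.

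Put $n(s)=dg(\gamma(s))E(s)$. Since $dg(\dot\gamma)=0$ on $Z$, we have $n\ne0$ on $Z$. Fix a Lipschitz $P$-periodic vector $\nu(s)$ with $n\nu=1$ near $Z$. By the choice of the metric, for small $z$,
\begin{equation}\label{eq:adm}
\Phi(s,z)\in M\iff g(\gamma(s))+n(s)z\ge0 ,
\end{equation}
with equality exactly when $\Phi(s,z)\in\partial M$. So the constraint is convex in these coordinates.

For $V'$ near $V$ in $C^2$, put $G_{V'}(s,z,w)=\LL(s,z,w,V'(\Phi(s,z))+c(V'))$. Denote by $I'_{V'}(z)\eta$ the first variation of $\int G_{V'}(s,z,z')\,ds$ in a compactly supported direction $\eta$. By \eqref{eq:EL},
\begin{equation}\label{eq:first}
I'_V(0)\eta=\int\Lambda\,n\eta\,ds .
\end{equation}
Let $q(s)$ be the Hessian of $G_V$ in $(z,w)$ at $(s,0,0)$, and set
\[
Q(\xi,\eta)=\int q(s)\big((\xi,\xi'),(\eta,\eta')\big)\,ds,\qquad Q(\xi)=Q(\xi,\xi).
\]
The \emph{critical cone} is
\[
\CC=\{\xi\in H^1_{\rm loc}(\R):\ n\xi\ge0\text{ on }Z,\ \ \Lambda\,n\xi=0\text{ a.e.}\}.
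\]

\begin{lemma}[Coercivity on the critical cone]\label{lem:coer}
After adding to $V$ a potential that is arbitrarily small in $C^\infty$, we may assume that $\NN(V)$ consists of the shifts of $\gamma$ and that, for some $\beta>0$,
\begin{equation}\label{eq:coer}
Q(\zeta)\ge\beta\int|\zeta|^2\quad\text{for all compactly supported }\zeta\in\CC .
\end{equation}
\end{lemma}

\begin{proof}
We first show that $Q(\zeta)\ge0$ for these $\zeta$. The function $y=n\zeta$ is nonnegative on $Z$ and vanishes on the support of $\Lambda\,ds$. Mollify $(y^+-\frac1k)^+-(y^--\frac1k)^+$ at a sufficiently small scale. This gives smooth functions $y_k\to y$ in $H^1$ that are nonnegative near $Z$ and vanish near the support of $\Lambda\,ds$. Take smooth compactly supported $\tilde\zeta_k\to\zeta$ in $H^1$, and put $\zeta_k=\tilde\zeta_k+(y_k-n\tilde\zeta_k)\nu$. Then $\zeta_k\to\zeta$ in $H^1$, and $n\zeta_k=y_k$ near $Z$. By \eqref{eq:adm}, the graph of $t\zeta_k$ lies in $M$ for small $t>0$. By \eqref{eq:first}, the first variation in the direction $\zeta_k$ is zero. Since $\gamma$ is minimizing, $Q(\zeta_k)\ge0$, and we pass to the limit.

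The curve $\gamma$ need not be $C^2$, but it is smooth on the open dense set $\R\setminus\partial Z$. Indeed, there it locally solves the Euler--Lagrange equation of $M$ or of $\partial M$. Near the corresponding points of $\Gamma$ the function $\dist(\cdot,\Gamma)^2$ is smooth. Sum countably many of its localizations with rapidly decreasing weights, and add a nonnegative smooth function whose zero set is $\Gamma$. We obtain a smooth $W\ge0$ that vanishes exactly on $\Gamma$, and such that $h(s)=D^2W(\gamma(s))(E\cdot,E\cdot)$ is positive definite for a dense set of $s$.

Replace $V$ by $V+\eps W$. By Lemma \ref{lem:sel}(ii) and Corollary \ref{cor:cpt}(i), the new Ma\~n\'e set consists of the shifts of $\gamma$. The critical value and $\Lambda$ do not change, and $Q(\zeta)$ increases by $\eps\int h(\zeta,\zeta)$. So now $Q(\zeta)\ge\eps\int h(\zeta,\zeta)$ for compactly supported $\zeta\in\CC$. Also $Q(\zeta)\ge\alpha\int|\zeta'|^2-C\int|\zeta|^2$ with $\alpha>0$, since $\LL_{ww}>0$. By the compact embedding of $H^1(0,P)$ into $C([0,P])$, for each $t>0$ there is $C_t$ such that
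\[
\int_0^P|\zeta|^2\le t\int_0^P|\zeta'|^2+C_t\int_0^Ph(\zeta,\zeta).
\]
Sum over all periods and take $t=\alpha/(2C)$. The three inequalities give \eqref{eq:coer}.
\end{proof}

From now on $V$ is as in Lemma \ref{lem:coer}. A \emph{cutoff} is a nonnegative Lipschitz function $\chi$ with compact support, and $\ell_\chi$ is one plus the diameter of its support.

\begin{lemma}[Liouville property]\label{lem:liou}
Let $Q_k$ be forms like $Q$ whose coefficients converge to $q$ uniformly on $\R$. Let $\xi_k$ be locally Lipschitz with $\sup_\R|\xi_k|=1$. Assume that, for some $\eps_k\to0$ and all cutoffs $\chi$,
\begin{equation}\label{eq:approx}
Q_k(\xi_k,\chi^2\xi_k)\le\eps_k\,\ell_\chi\|\chi^2\xi_k\|_{H^1}.
\end{equation}
Then the $H^1$ norms of $\xi_k$ on unit intervals are uniformly bounded. After shifts by multiples of $P$, a subsequence converges locally uniformly to a function $\xi\in H^1_{\rm loc}$ that does not belong to $\CC$.
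\end{lemma}

\begin{proof}
For large $k$ we have the Caccioppoli inequality
\begin{equation}\label{eq:cacc}
Q_k(\xi,\chi^2\xi)\ge\frac\alpha2\int\chi^2|\xi'|^2-C\int(\chi^2+\chi'^2)|\xi|^2 .
\end{equation}
Together with \eqref{eq:approx}, it gives the $H^1$ bound. Shift so that $\sup_{[0,P]}|\xi_k|\ge\frac12$. A subsequence converges, weakly in $H^1_{\rm loc}$ and locally uniformly, to a bounded $\xi\ne0$. By lower semicontinuity, $Q(\xi,\chi^2\xi)\le0$ for all cutoffs. A direct computation gives
\[
Q(\chi\xi)=Q(\xi,\chi^2\xi)+\int\chi'^2\,q_{ww}(\xi,\xi).
\]
If $\xi\in\CC$, then $\chi\xi\in\CC$, and \eqref{eq:coer} yields $\beta\int\chi^2|\xi|^2\le C\int\chi'^2|\xi|^2$. Take $\chi=(e^{-\eps|s|}-t)^+$ with $C\eps^2<\beta$, and let $t\to0$. We get $\xi=0$, a contradiction.
\end{proof}

\subsection{Pressing the orbit against the boundary}
By Corollary \ref{cor:cpt}(ii), for $V'$ near $V$ every curve of $\NN(V')$ runs along the graph of some $z\in C^1(\R)$. Moreover $\|z\|_{C^1}\to0$ uniformly as $V'\to V$. We call all such $z$ the \emph{graphs of $V'$}. The set of graphs of $V'$ is invariant under shifts by $P$.

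A graph $z$ minimizes the reduced action under compactly supported admissible variations. Let $\tilde z$ be $0$ or another graph. By the convexity in \eqref{eq:adm},
\begin{equation}\label{eq:VI}
I'_{V'}(z)\big(\chi^2(\tilde z-z)\big)\ge0\quad\text{for all cutoffs }\chi .
\end{equation}
Also, $I'_{V'}(z)\eta=0$ if $z$ does not touch $\partial M$ over the support of $\eta$. Finally, suppose that $V_k\to V$ in $C^2$ and that $z_k,\tilde z_k\to0$ in $C^1(\R)$. Integrating the Hessian of $G_{V_k}$ along the segment from $\tilde z_k$ to $z_k$ gives
\begin{equation}\label{eq:mean}
I'_{V_k}(z_k)\eta-I'_{V_k}(\tilde z_k)\eta=Q_k(z_k-\tilde z_k,\eta),
\end{equation}
where the coefficients of $Q_k$ converge uniformly to $q$.

\begin{lemma}[Forced contact]\label{lem:press}
Let $r>0$. There are open balls in $C^2(M)$, of arbitrarily small radius and with smooth centers arbitrarily close to $V$ in $C^\infty$, with the following property. For every $V'$ in the ball, every graph of $V'$ touches $\partial M$ within distance $2r$ of each $s\in Z$.
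\end{lemma}

\begin{proof}
We may assume that $Z\ne\emptyset$. Choose a discrete periodic subset $\{s_j\}$ of $Z$, with the period of $\gamma$, that is $r$-dense in $Z$. If $\gamma$ is constant, use the period $1$.

Suppose that $\gamma$ is not constant. For small $\rho>0$, let $\Psi_\rho\ge0$ be a sum of smooth bumps supported in the balls of radius $\rho$ about the finitely many points $\gamma(s_j)$. Choose them so that
\[
\Psi_\rho\le C/\rho,\qquad |d\Psi_\rho|\le C/\rho^2,
\]
and so that $\Psi_\rho(\gamma(s))$ has integral $1$ near each $s_j$. Let $\varpi=\sum_j\delta_{s_j}$. If $\gamma$ is constant, let $\Psi_\rho=1$ and let $\varpi$ be the Lebesgue measure.

Take $\rho_k\to0$, and take $\theta_k\to0$ so fast that $\theta_k\Psi_{\rho_k}g\to0$ in $C^\infty$. We claim that, for large $k$, the ball
\[
\|V'-V-\theta_k\Psi_{\rho_k}g\|_{C^2}<\theta_k\rho_k
\]
has the required property. Let $V_k$ belong to the $k$-th ball, and let $z_k$ be a graph of $V_k$. It suffices to prove that, for each fixed $j$ and all large $k$, the graph $z_k$ touches $\partial M$ within distance $r$ of $s_j$. Indeed, the sequences are arbitrary, and there are finitely many $s_j$ modulo $P$.

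\smallskip
\noindent\textbf{I. The force along $\gamma$.}
Since $g\circ\gamma$ is nonnegative and $C^{1,1}$, we have $g(\gamma(s))\le C(s-s_j)^2$. Using $\Psi_\rho g\ge0$ and testing with $\gamma$, we find $|c(V_k)-c(V)|\le C\theta_k\rho_k$. Put $U_k=V_k-V+c(V_k)-c(V)$. Along $\gamma$,
\[
|U_k|\le C\theta_k\rho_k,\qquad
dU_k\,E=\theta_k\Psi_{\rho_k}n+\theta_k\,g\,d\Psi_{\rho_k}E+O(\theta_k\rho_k).
\]
The middle term is $O(\theta_k)$, and it is supported within $O(\rho_k)$ of the points $s_j$. Recall that $\LL_e=1$ along $\gamma$. Hence, at $(s,0,0)$, we have
\[
\partial_wG_{V_k}-\partial_wG_V=o(\theta_k),\qquad
\partial_zG_{V_k}-\partial_zG_V=\theta_k\Psi_{\rho_k}(\gamma)\,n+o(\theta_k).
\]
The first error is uniform, and the second is in $L^1$ on unit intervals. Functions in $H^1$ are $\frac12$-H\"older. So \eqref{eq:first} gives, for $\eta$ supported in an interval of length $\ell-1$,
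\begin{equation}\label{eq:force}
I'_{V_k}(0)\eta=\int\Lambda\,n\eta\,ds+\theta_k\int n\eta\,d\varpi+o(\theta_k)\,\ell\,\|\eta\|_{H^1}.
\end{equation}

\smallskip
\noindent\textbf{II. The displacement is $o(\theta_k)$.}
Use \eqref{eq:VI} and \eqref{eq:mean} with $\tilde z=0$, together with \eqref{eq:force}:
\begin{equation}\label{eq:test}
Q_k(z_k,\chi^2z_k)+\int\chi^2\Lambda\,nz_k\,ds+\theta_k\int\chi^2nz_k\,d\varpi\le o(\theta_k)\,\ell_\chi\|\chi^2z_k\|_{H^1}.
\end{equation}
Both integrals are nonnegative, because $nz_k\ge0$ on $Z$ by \eqref{eq:adm}. Let $\omega_k=\sup|z_k|$, which tends to $0$.

Suppose that $\omega_k\ge\eps\theta_k$ along a subsequence, for some $\eps>0$. Then $\xi_k=z_k/\omega_k$ satisfies \eqref{eq:approx}, and Lemma \ref{lem:liou} provides a limit $\xi\notin\CC$. But $n\xi\ge0$ on $Z$. Moreover, dividing \eqref{eq:test} by $\omega_k^2$ and using \eqref{eq:cacc}, we get $\int\chi^2\Lambda\,n\xi_k=O(\omega_k)\to0$. So $\xi\in\CC$, a contradiction.

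Thus $\omega_k=o(\theta_k)$. By \eqref{eq:test} and \eqref{eq:cacc}, the $H^1$ norm of $z_k$ on unit intervals is also $o(\theta_k)$.

\smallskip
\noindent\textbf{III. Contact.}
Take a cutoff $\chi$ with $\chi(s_j)>0$, supported within distance $r$ of $s_j$ and inside the set where $n\nu=1$. By \eqref{eq:mean}, \eqref{eq:force} and Step II,
\[
I'_{V_k}(z_k)(\chi\nu)\ge\theta_k\int\chi\,d\varpi-o(\theta_k)>0
\]
for large $k$. Therefore $z_k$ touches $\partial M$ over the support of $\chi$.
\end{proof}

\begin{theorem}[Stabilization]\label{thm:stab}
If $V$ is smooth and $\NN(V)$ contains a periodic curve, then $V$ is a limit in $C^\infty(M)$ of smooth elements of $\OO$.
\end{theorem}

\begin{proof}
We may assume that $V$ is as in Lemma \ref{lem:coer}. Lemma \ref{lem:press} with $r=1/k$ provides balls $\mathcal U_k$ whose radii tend to zero and whose centers tend to $V$ in $C^\infty$. We claim that, for large $k$, each $V'\in\mathcal U_k$ has only one graph.

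Otherwise, along a subsequence, some $V_k\in\mathcal U_k$ has two graphs $z_k\ne\tilde z_k$. Put
\[
\xi_k=\frac{z_k-\tilde z_k}{\sup|z_k-\tilde z_k|}.
\]
Add the inequalities \eqref{eq:VI} for the two graphs and use \eqref{eq:mean}. This gives $Q_k(\xi_k,\chi^2\xi_k)\le0$. By Lemma \ref{lem:liou}, after shifts, a subsequence converges locally uniformly to some $\xi\notin\CC$.

By \eqref{eq:adm}, $n\xi_k\le0$ where $z_k$ touches $\partial M$, and $n\xi_k\ge0$ where $\tilde z_k$ does. Both happen within distance $2/k$ of every point of $Z$. Hence $n\xi=0$ on $Z$, so $\xi\in\CC$. This contradiction proves the claim.

The unique graph is invariant under the shift by $P$. If $\gamma$ is not constant, its parametrization is determined up to a time shift by the energy identity. In either case $\NN(V')$ consists of the shifts of one periodic curve. Therefore $\mathcal U_k\subset\OO$.
\end{proof}

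\section{Generic structure of the Ma\~n\'e set}\label{sec:generic}

A \emph{constrained weak KAM solution} for $V$ is a function $u\in C(M)$ such that, for all $x\in M$ and $t>0$,
\[
u(x)=\inf_{\sigma(t)=x}\Big\{u(\sigma(0))+\int_0^t\big(L(\sigma,\dot\sigma)+V(\sigma)+c(V)\big)\Big\}.
\]
For Euclidean domains this is the representation formula for constrained viscosity solutions; see \cite{Mit} and \cite[Section 3.1]{CCMW}.

\begin{theorem}[Ma\~n\'e's conjecture with state constraints]\label{thm:main}
The open set $\OO$ is dense in $C^2(M)$. For $V\in\OO$ the following hold.
\begin{itemize}
\item[(i)] $\NN(V)$ consists of the shifts of one curve $\gamma$, which is constant or simple and closed. The time average along $(\gamma,\dot\gamma)$ is the only Mather measure.
\item[(ii)] Let $\Gamma$ be the image of $\gamma$. There are $\eps,C>0$ such that every curve $\sigma:[0,T]\to M$ satisfies
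\begin{equation}\label{eq:growth}
\int_0^T\big(L(\sigma,\dot\sigma)+V(\sigma)+c(V)\big)\,dt\ge\eps\int_0^T\dist(\sigma,\Gamma)^2\,dt-C .
\end{equation}
\item[(iii)] There is exactly one constrained weak KAM solution, up to additive constants.
\end{itemize}
\end{theorem}

\begin{proof}
Smooth potentials are dense in $C^2(M)$, so density follows from Theorems \ref{thm:closing} and \ref{thm:stab}. Assertion (i) follows from the definition of $\OO$ and Remark \ref{rem:loops}.

To prove (ii), let $\Delta$ be a regularized distance to $\Gamma$, as in \cite[Chapter VI]{St}. It is smooth off $\Gamma$, comparable to $\dist(\cdot,\Gamma)$, and satisfies $|D^k\Delta|\le C_k\Delta^{1-k}$. Let $\phi$ be a smooth nonnegative function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The potentials $W_\rho=\Delta^2\phi(\Delta/\rho)$ vanish near $\Gamma$ and are bounded in $C^2$ uniformly in $\rho\in(0,1)$. So there is $\eps_0>0$, independent of $\rho$, such that $V-tW_\rho\in\OO$ for $0\le t\le\eps_0$.

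Fix $\rho$. The set $J=\{t\in[0,\eps_0]:c(V-tW_\rho)=c(V)\}$ is closed and contains $0$. If $t\in J$, then $\gamma$ is the periodic minimizer of $V-tW_\rho$. By Corollary \ref{cor:cpt}(ii), for $t'$ near $t$ the periodic minimizer of $V-t'W_\rho$ lies in $\{W_\rho=0\}$. Testing the definition of $c(V)$ with this curve gives $c(V)\ge c(V-t'W_\rho)$. The reverse inequality holds by monotonicity. So $J$ is also open, and $\eps_0\in J$.

Letting $\rho\to0$, we get $c(V-\eps_0\Delta^2)=c(V)$. A critical subsolution for $V-\eps_0\Delta^2$ now gives \eqref{eq:growth}.

For (iii), let $u(x)$ be the infimum of the critical actions of curves from $\gamma(0)$ to $x$. Since $\gamma$ has zero action, these curves may be taken arbitrarily long, so $u$ is a solution. Now let $u$ and $v$ be two solutions. Then $u-v$ equals a constant $b$ on $\Gamma$. By Tonelli's theorem, each $x\in M$ is the end point of a curve on $(-\infty,0]$ calibrated by $u$. Along it $u-v$ is nondecreasing, and it accumulates on $\Gamma$ in the past by Corollary \ref{cor:cpt}(ii). Hence $u-v\ge b$. By symmetry, $u-v=b$.
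\end{proof}

In the plane no closing is needed. The reason is the Poincar\'e--Bendixson argument, which was used for planar optimal control by Artstein and Bright \cite{AB}.

\begin{theorem}[Planar domains]\label{thm:plane}
If $M\subset\R^2$, then $\OO\cap C^k(M)$ is open and dense in $C^k(M)$ for every $2\le k\le\infty$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:stab}, it suffices to show that $\NN(V)$ contains a periodic curve for every smooth $V$. Suppose that it does not, and take $\sigma$ in a minimal set. Then $\sigma$ is recurrent and injective, with nonvanishing velocity. By Lemma \ref{lem:sel}(i), Corollary \ref{cor:cpt}(i) and compactness, the velocity is a continuous function of the position on the trace of the minimal set.

Consider a short segment centered at $\sigma(0)$ and orthogonal to $\dot\sigma(0)$. The curve crosses it transversally, always in the same direction. Since $\sigma$ is injective, the Jordan curve theorem shows that successive crossings are strictly monotone along the segment. They cannot accumulate at $\sigma(0)$, which contradicts recurrence.
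\end{proof}

In particular, the branching in Example \ref{ex:branch} disappears under a generic smooth perturbation.

\section{Ergodic MFG with state constraints}\label{sec:mfg}

\subsection{Assumptions}
We write $F(m)$ for $F(\cdot,m)$ and assume the following.
\begin{itemize}
\item[\textbf{(F1)}] $F:\PP(M)\to C^2(M)$ is continuous.
\item[\textbf{(F2)}] $\int(F(m_1)-F(m_2))\,d(m_1-m_2)\ge0$ for all $m_1,m_2\in\PP(M)$, with equality only if $F(m_1)=F(m_2)$.
\end{itemize}
The Lagrangian need not be reversible, and no condition is imposed on the location or the value of its minima.

As in \cite{Car,CCMW}, we call $\bar m$ an \emph{ergodic equilibrium} for $V\in C^2(M)$ if it is the projection of a Mather measure of $V+F(\bar m)$. One exists by the Kakutani--Fan theorem. If $\bar m_1$ and $\bar m_2$ are two equilibria, adding the two minimality inequalities gives
\[
\int(F(\bar m_1)-F(\bar m_2))\,d(\bar m_1-\bar m_2)\le0 .
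\]
By (F2), the \emph{limit potential} $U(V)=V+F(\bar m)$ is therefore well defined. The map $U$ is continuous on $C^2(M)$, by (F1), the compactness of $\PP(M)$ and the upper semicontinuity of Mather measures.

Let $u^f\in C(M)$ be a terminal cost. Following \cite{CC}, an \emph{equilibrium with horizon $T$} is a probability measure $\eta$ on curves $[0,T]\to M$, with time marginals $m^T_t$, such that $\eta$-almost every curve minimizes
\[
\int_0^T\big(L+V+F(m^T_t)\big)(\sigma,\dot\sigma)\,dt+u^f(\sigma(T))
\]
among the curves with the same initial point.

\subsection{Closed turnpikes}

\begin{theorem}[Closed turnpikes of constrained games]\label{thm:mfg}
Assume {\rm(F1)} and {\rm(F2)}, and let $\OO_F=\{V:U(V)\in\OO\}$.
\begin{itemize}
\item[(i)] $\OO_F$ is open in $C^2(M)$. Its closure contains every $V$ that has an ergodic equilibrium which is an extreme point of the set of projected Mather measures of $U(V)$. Each $V\in\OO$ belongs to $\OO_F$ if $\sup_m\|F(m)\|_{C^2}$ is small enough.
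\item[(ii)] For $V\in\OO_F$ the ergodic equilibrium $\bar m$ is unique, and it is the time average along a closed orbit or rest point $\Gamma$. There is a constant $C$ such that every equilibrium with horizon $T\ge1$, whatever its initial distribution, satisfies
\[
\int_0^T\!\!\int_M\dist(x,\Gamma)^2\,dm^T_t\,dt+\int_0^T\!\!\int_M\big(F(m^T_t)-F(\bar m)\big)\,d(m^T_t-\bar m)\,dt\le C .
\]
\end{itemize}
\end{theorem}

\begin{proof}
The first and last claims of (i) hold because $\OO$ is open and $U$ is continuous. Let $\bar m$ be extreme as in the statement. By Choquet's lemma, the open slices containing an extreme point of a compact convex set form a basis of its neighborhoods. So, given a neighborhood of $\bar m$, there is a smooth $\phi$ such that every projected Mather measure $m$ of $U(V)$ with $\int\phi\,dm\le\int\phi\,d\bar m$ lies in that neighborhood. By minimality, the projected Mather measures of $U(V)+t\phi$ satisfy the same inequality for $t>0$. As $t\to0$ they accumulate on projected Mather measures of $U(V)$.

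By Theorem \ref{thm:main} and upper semicontinuity, there are therefore $U_k\in\OO$ with $U_k\to U(V)$ whose projected Mather measures $m_k$ tend to $\bar m$. Put $V_k=U_k-F(m_k)$. Then $V_k\to V$, and $m_k$ is an ergodic equilibrium for $V_k$. So $U(V_k)=U_k$ and $V_k\in\OO_F$.

In (ii), the description of $\bar m$ follows from Theorem \ref{thm:main}(i). For the estimate we use the monotonicity argument of \cite{LL,Car}. Let $\gamma$ be the periodic minimizer of $U(V)$, and let $c=c(U(V))$. Any player can reach $\gamma(\tau+1)$ in unit time at bounded cost, and then follow $\gamma(\tau+\cdot)$. Compare each equilibrium curve with this strategy, and average over $\eta$ and over the phase $\tau$. Since $L+U(V)+c$ has zero mean along $\gamma$, we get
\[
\int\!\!\int_0^T\big(L+U(V)+c\big)\,dt\,d\eta+\int_0^T\!\!\int_M\big(F(m^T_t)-F(\bar m)\big)\,d(m^T_t-\bar m)\,dt\le C .
\]
Now apply \eqref{eq:growth} to the first term. The second term is nonnegative by (F2), and the estimate follows.
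\end{proof}

\begin{remark}
The bound on the second integral in (ii) is the energy estimate from which the convergence rates of \cite{CCMW} are derived. The bound on the first integral locates the players themselves. We do not claim that $\OO_F$ is dense for every coupling, since strong crowd aversion can split the population among several Mather measures.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:reg}}\label{app}

Let $u$ calibrate $\sigma$. Almost everywhere,
\[
L(\sigma,\dot\sigma)+V(\sigma)+a=\frac d{dt}u(\sigma)\le\mathrm{Lip}(u)\,|\dot\sigma| ,
\]
so superlinearity bounds $\dot\sigma$. Each subarc minimizes the action among all curves with the same end points, of any duration. Varying the speed gives the energy identity almost everywhere. Away from $\partial M$ the remaining assertions are classical.

Near a boundary point, take a chart with $x_d=g$, and put $y=g(\sigma)$ and $p=D_vL(\sigma,\dot\sigma)$. The first variation along a test function $\eta$ is nonnegative if $\eta_d\ge0$. It is zero if $\eta_d$ vanishes near the contact set $\{y=0\}$. Hence, in the sense of distributions,
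\[
\dot p=D_xL+dV-\Lambda\,dx_d ,
\]
where $\Lambda$ is a nonnegative measure carried by the contact set. So $p$ has locally bounded variation, and $\dot\sigma=D_pH(\sigma,p)$ has one-sided limits.

The momenta are bounded, and $\partial^2_{p_dp_d}H\ge\alpha>0$ on bounded sets. Therefore, for $s\le t$,
\[
\dot y(t+)-\dot y(s-)\le C(t-s)-\alpha\,\Lambda([s,t]).
\]
If $s$ and $t$ are contact times, then $\dot y(t+)\ge0\ge\dot y(s-)$, and so $\Lambda([s,t])\le C(t-s)/\alpha$. Since $\Lambda$ is carried by the contact set, the same bound holds for every interval. Thus $\Lambda$ has a bounded density, and $p$ and $\dot\sigma$ are Lipschitz. \qed

\end{document}
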